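\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nttn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bU}{\mathbb{U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
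\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Jiang-Su Algebra is a Fra\"{i}ss\'{e} Limit]
{A Short Proof that the Jiang-Su Algebra is a Fra\"{i}ss\'{e} Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the prime dimension drop algebras with faithful traces
form a Fra\"{i}ss\'{e} class whose limit is the Jiang-Su algebra.
The approximate diagonalization of $*$-homomorphisms, on which the known elementary proofs rest,
is replaced by a connectedness argument, and all the embeddings needed come from
a single explicit construction.
The same proof realizes each UHF algebra as the Fra\"{i}ss\'{e} limit of
a class of matrix algebras over $C[0,1]$ with faithful traces.
\end{abstract}

\maketitle


\section{Introduction}

Fra\"{i}ss\'{e}'s construction \cite{Fra54} assembles a class of finitely generated structures
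that can be amalgamated into one homogeneous structure, the limit of the class.
Ben Yaacov \cite{Yaa15} gave a version for metric structures,
in which amalgamation and homogeneity are asked for only up to a small error.
Eagle, Farah, Hart, Kadets, Kalashnyk and Lupini \cite{Eag16} applied it to C*-algebras.
They showed that the prime dimension drop algebras with faithful traces form a Fra\"{i}ss\'{e} class,
and that the limit is the Jiang-Su algebra $\cZ$ of \cite{JS99}.
Their argument goes through $\cZ$ itself and Robert's classification theorem.

An elementary proof was found by Masumoto \cite{Mas17},
who also treated a class of interval algebras whose limit is a given UHF algebra.
That proof first perturbs an arbitrary embedding to a diagonal one.
It then solves congruences to produce embeddings whose eigenvalue functions have small ranges,
compares the eigenvalue functions of two compositions,
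and finally corrects the conjugating unitary near the ends of the interval.
The shortest version we know, \cite[Section 3]{Mas16b}, has the same steps.
For related classes Jacelon and Vignati \cite{JV22} return to Robert's theorem,
and the survey \cite{Vig22} singles out the boundary conditions on the unitary as the main difficulty.

In this paper we prove both of Masumoto's results by one shorter argument
(Theorems~\ref{thm:class}, \ref{thm:z} and~\ref{thm:uhf}).
It differs from the earlier ones in three respects.
\begin{itemize}[leftmargin=*]
\item No homomorphism is perturbed to a diagonal one.
At each point of $[0,1]$, the unitaries that match two homomorphisms in the order of their eigenvalues
form a connected set, and these sets have a closed graph.
This alone gives a continuous unitary that nearly matches the homomorphisms
and takes prescribed values at $0$ and $1$, so there is nothing to correct at the ends.
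\item Embeddings are built once, without iteration.
One explicit map preserves the given trace exactly and sends every other trace close to it.
\item Only weak* neighborhoods of traces are carried through compositions.
Eigenvalue functions of compositions never appear, and near amalgamation,
simplicity and uniqueness of the trace each take a few lines.
\end{itemize}

Several ingredients are borrowed.
Combining an existence and a uniqueness statement along maps that shrink the trace simplex
is the scheme of \cite{JS99}.
The normal form in Lemma~\ref{lem:rep} and the use of quantile functions are as in
\cite{Mas16b, Mas17}, and the statements of Propositions~\ref{prop:exist} and~\ref{prop:unique}
are close to \cite[Propositions 3.2 and 3.3]{Mas16b}; it is their proofs that are different.
Passing from close measures to close eigenvalues, as in Lemma~\ref{lem:close}, is a familiar device
(see \cite{JSV21}).
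Lemma~\ref{lem:select} is an easy case of the classical graph approximation of
upper semicontinuous set-valued maps (see \cite{GGK91}).
Other selection theorems have been applied to representations of dimension drop algebras in \cite{DT07}
and to unitaries of $\mathrm{II}_1$ factors in \cite{FV25}.
Building the limit by hand follows Ghasemi \cite{Gha19}.

There are three further sections.
Section~\ref{sec:fraisse} fixes the definitions.
Section~\ref{sec:dd} proves from first principles that the classes are Fra\"{i}ss\'{e},
and Section~\ref{sec:limit} constructs and identifies their limits.


\section{Fra\"{i}ss\'{e} Theory for Metric Structures}
\label{sec:fraisse}

We recall the definitions of \cite[Section 2]{Mas17} in the only case we need.
All C*-algebras, subalgebras, $*$-homomorphisms and representations are unital.
A trace is a tracial state, and the set $T(\cA)$ of traces on $\cA$ carries the weak* topology.
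Our structures are pairs $\langle \cA, \tau \rangle$ with $\tau \in T(\cA)$,
and a \emph{morphism} is an injective trace-preserving $*$-homomorphism.
If $\tau$ is faithful, injectivity follows from the preservation of the trace.
We write $\varphi \sim_{G, \varepsilon} \psi$ if $\|\varphi(g) - \psi(g)\| < \varepsilon$
for all $g \in G$.

\begin{dfn}
A class $\sC$ of finitely generated structures is a \emph{Fra\"{i}ss\'{e} class}
if it has the following four properties.
\begin{itemize}[leftmargin=*]
\item \emph{Joint embedding (JEP).}
Any two members have morphisms into a common member.
\item \emph{Near amalgamation (NAP).}
Given morphisms $\varphi_i \colon \cA \to \cB_i$ $(i = 1, 2)$ between members,
a finite set $G \subseteq \cA$ and $\varepsilon > 0$,
there are morphisms $\psi_i$ from $\cB_i$ into a common member with
$\psi_1 \circ \varphi_1 \sim_{G, \varepsilon} \psi_2 \circ \varphi_2$.
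\item \emph{Weak Polish property (WPP).}
For each $n$, the class $\sC_n$ of members with a distinguished generating $n$-tuple
is separable in the pseudometric
\[
	d^{\sC}\bigl((\cA, \vec{a}), (\cB, \vec{b})\bigr)
	= \inf_{\varphi, \psi} \max_i \|\varphi(a_i) - \psi(b_i)\|,
\]
where $\varphi, \psi$ run over morphisms from $\cA, \cB$ into a common member.
\item \emph{Cauchy continuity (CCP).}
Along a $d^{\sC}$-Cauchy sequence, the trace of a given entry and the distance between
two given entries converge, and the sequence remains Cauchy if one appends
the result of an algebraic operation on given entries.
\end{itemize}
\end{dfn}

\begin{rem}\label{rem:ccp}
CCP is automatic here.
A Cauchy sequence of tuples is bounded in norm, and on bounded sets the trace, the distance and
the operations are Lipschitz with constants that depend only on the bound.
\end{rem}

\begin{dfn}\label{dfn:limit}
A separable structure $\langle \cM, \theta \rangle$ is a \emph{Fra\"{i}ss\'{e} limit} of $\sC$ if it is
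\begin{enumerate}[label=\textup{(\roman*)}]
\item a \emph{$\sC$-structure}: every finite subset of $\cM$ lies arbitrarily close to
the image of a morphism from a member of $\sC$;
\item \emph{universal}: every member of $\sC$ has a morphism into it; and
\item \emph{approximately homogeneous}: for any morphisms $\varphi, \psi \colon \cA \to \cM$
from a member of $\sC$, any finite $G \subseteq \cA$ and any $\varepsilon > 0$,
some automorphism $\alpha$ of $\langle \cM, \theta \rangle$ satisfies
$\alpha \circ \varphi \sim_{G, \varepsilon} \psi$.
\end{enumerate}
\end{dfn}

In \cite{Eag16, Mas17}, the existence and uniqueness of the limit are taken from a general theorem.
Masumoto \cite{Mas16a} later found a gap in that theorem, and proved a version in which
(iii) is asserted only for a restricted kind of morphism.
We use no general theorem: for our classes, existence and uniqueness in the sense of
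Definition~\ref{dfn:limit} are checked directly in Section~\ref{sec:limit}.


\section{Dimension Drop Algebras}
\label{sec:dd}

For positive integers $p$ and $q$, put $\ell = \lcm(p, q)$ and
\[
	\cD_{p,q} = \bigl\{ f \in C([0,1], \bM_\ell) \bigm|
	f(0) \in \bM_p \otimes 1_{\ell/p}, \ f(1) \in 1_{\ell/q} \otimes \bM_q \bigr\}.
\]
If $p$ and $q$ are coprime, this is the \emph{prime dimension drop algebra} $\cZ_{p,q}$,
while $\cD_{n,n} = C([0,1], \bM_n)$.
Let $\sK$ be the class of all $\langle \cZ_{p,q}, \tau \rangle$ with $p, q$ coprime and $\tau$ faithful.
For a supernatural number $\nu$ (a formal product of infinitely many primes, repetitions allowed),
let $\sK(\nu)$ be the class of all $\langle \cD_{n,n}, \tau \rangle$ with $n \mid \nu$ and $\tau$ faithful.
From now on, $\sC$ stands for either $\sK$ or $\sK(\nu)$.

We recall the basic facts about $\cD_{p,q}$.
Its center is $C[0,1]$, and we let $h$ be the central element $h(t) = t$.
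The algebra is generated by $h$ and the finite dimensional spaces
$(1-h)(\bM_p \otimes 1)$, $h(1 \otimes \bM_q)$ and $h(1-h)\bM_\ell$, so it is finitely generated.
Its irreducible representations are the evaluations $\ev_t$ for $0 < t < 1$ and two representations
$\rho_0, \rho_1$ of dimensions $p, q$, for which
\begin{equation}\label{eq:ends}
	\ev_0 \cong \rho_0^{\oplus \ell/p}, \qquad \ev_1 \cong \rho_1^{\oplus \ell/q}.
\end{equation}
The formula $\tau(f) = \int \tr f(t) \, d\tau(t)$, where $\tr$ is the normalized trace,
identifies $T(\cD_{p,q})$ homeomorphically with the probability measures on $[0,1]$.
Faithful traces correspond to measures of full support.
Lebesgue measure is denoted by $\lambda$.

\begin{nttn}
Call a positive integer $n$ a \emph{dimension} of $\cD_{p,q}$ if there are integers $a, k, b \geq 0$ with
\begin{equation}\label{eq:dim}
	n = ap + k\ell + bq, \qquad ap < \ell, \qquad bq < \ell.
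\end{equation}
These integers are unique, since $ap$ is determined modulo both $p$ and $q$, hence modulo $\ell$,
and likewise $bq$.
Put $\Delta_n = \{ x \in [0,1]^k \mid x_1 \leq \dots \leq x_k \}$, and for $x \in \Delta_n$ define
\[
	\pi_x = \rho_0^{\oplus a} \oplus \ev_{x_1} \oplus \dots \oplus \ev_{x_k} \oplus \rho_1^{\oplus b}
	\colon \cD_{p,q} \to \bM_n.
\]
\end{nttn}

\begin{lem}\label{lem:rep}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\pi \colon \cD_{p,q} \to \bM_n$ is a representation, then $n$ is a dimension,
and $\pi$ is unitarily equivalent to $\pi_x$ for exactly one $x \in \Delta_n$.
\item For a dimension $n$ and $m \geq 1$, there are a single unitary $z \in \bM_{nm}$ and
a map $x \mapsto x'$ from $\Delta_n$ to $\Delta_{nm}$ with
$\pi_x \otimes 1_m = \Ad(z) \circ \pi_{x'}$ for all $x$.
The same is true of $1_m \otimes \pi_x$.
\item If $p$ and $q$ are coprime, every $n \geq pq$ is a dimension.
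\end{enumerate}
\end{lem}

\begin{proof}
(i) Decompose $\pi$ into irreducibles and use \eqref{eq:ends} to group the copies of $\rho_0$ and $\rho_1$
into as many copies of $\ev_0$ and $\ev_1$ as possible.
The point $x$ can be read off from the ordered list of eigenvalues of $\pi(h)$.

(ii) Permute the blocks of the amplification to get
$\rho_0^{\oplus ma} \oplus \ev_{x_1}^{\oplus m} \oplus \dots \oplus \ev_{x_k}^{\oplus m}
\oplus \rho_1^{\oplus mb}$, and group the outer summands as in (i).
Neither step depends on $x$.

(iii) Take $0 \leq a < q$ and $0 \leq b < p$ with $ap \equiv n \pmod q$ and $bq \equiv n \pmod p$.
Then $n - ap - bq$ is a multiple of $pq$ greater than $-pq$.
\end{proof}

The following notion is all that we shall keep track of under composition.

\begin{dfn}
Let $U \subseteq T(\cA)$.
For a $*$-homomorphism $\varphi \colon \cA \to \cB$, put
$U_\varphi = \{ \sigma \in T(\cB) \mid \sigma \circ \varphi \in U \}$.
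We say that $\varphi$ is \emph{of type $U$} if $U_\varphi = T(\cB)$.
\end{dfn}

If $U$ is a neighborhood of $\sigma \circ \varphi$, then $U_\varphi$ is a neighborhood of $\sigma$.
If $\psi$ is of type $U_\varphi$, then $\psi \circ \varphi$ is of type $U$.

\begin{prop}\label{prop:exist}
Let $U$ be a neighborhood of a faithful trace $\tau$ on $\cD_{p,q}$.
If $P$ and $Q$ are sufficiently large dimensions of $\cD_{p,q}$ and $\ell$ divides $L = \lcm(P, Q)$,
then there is a morphism $\langle \cD_{p,q}, \tau \rangle \to \langle \cD_{P,Q}, \lambda \rangle$
of type $U$.
\end{prop}

\begin{proof}
Let $\gamma(s) = \min \{ t \mid \tau([0,t]) \geq s \}$ be the quantile function of $\tau$,
so that $\gamma_*\lambda = \tau$.
Since $t \mapsto \tau([0,t])$ is strictly increasing, $\gamma$ is a non-decreasing surjection of $[0,1]$,
and hence is continuous and fixes $0$ and $1$.
Thus $f \mapsto f \circ \gamma$ is a morphism
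$\langle \cD_{p,q}, \tau \rangle \to \langle \cD_{p,q}, \lambda \rangle$, and we may assume $\tau = \lambda$.

Any two points $s, s'$ of an interval $I = [c, d]$, $c < d$, are joined by a path $\eta \colon [0,1] \to I$
that is \emph{uniform on $I$}, meaning that $\eta_*\lambda$ is normalized Lebesgue measure on $I$.
Indeed, if $s \leq s'$, travel from $s$ to $c$ to $d$ to $s'$, at a constant speed on $[s, s']$ and
at twice that speed on the two pieces that are covered twice.
If $s > s'$, reverse such a path.

Put $K = L/\ell$ and divide $[0,1]$ into the cells $C_j = [(j-1)/K, j/K]$.
Let $n$ be $P$ or $Q$, written as in \eqref{eq:dim}, and put $m = L/n$.
Cut $[0,1]$ into consecutive closed intervals $I_0, \dots, I_{k+1}$ of lengths
\[
	ap/n, \quad \ell/n, \ \dots, \ \ell/n, \quad bq/n,
\]
where the first and the last may be points.
As $map + mbq = L - mk\ell$ is a multiple of $\ell$, each of $map$ and $mbq$ is divisible by
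both $p$ and $q$, and so by $\ell$.
Therefore the numbers $K|I_i|$, namely $map/\ell, m, \dots, m, mbq/\ell$, are integers,
and $I_i$ consists of $K|I_i|$ cells.
Choose $s_i \in I_i$ with $s_0 = 0$ and $s_{k+1} = 1$.
For each cell $C_j \subseteq I_i$, let $\eta_j^n$ be a path from $s_i$ to $j/K$ that is uniform on $I_i$.
Then
\[
	\frac{1}{K} \sum_{j=1}^K (\eta_j^n)_*\lambda = \lambda
	\qquad \text{and} \qquad
	\bigoplus_{j=1}^K \ev_{\eta_j^n(0)} \cong \pi_{(s_1, \dots, s_k)}^{\oplus m},
\]
the latter by \eqref{eq:ends}.

Let $\xi_j$ run through $\eta_j^P$ on $[0, 1/2]$ and backwards through $\eta_j^Q$ on $[1/2, 1]$,
at double speed.
By the second formula, $\bigoplus_j \ev_{\xi_j(0)}$ and $\bigoplus_j \ev_{\xi_j(1)}$ can be conjugated
into $\bM_P \otimes 1$ and $1 \otimes \bM_Q$ respectively.
If $u$ is a path of unitaries joining the two conjugating matrices, then
\[
	\varphi(f) = u \diag(f \circ \xi_1, \dots, f \circ \xi_K) u^*
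\]
maps $\cD_{p,q}$ into $\cD_{P,Q}$, and it preserves $\lambda$ by the first formula.
Finally, each $\xi_j(t)$ is within $r = \ell / \min(P, Q)$ of every point of $C_j$.
So for $g \in C[0,1]$ and $\sigma \in T(\cD_{P,Q})$, the number
$\sigma(\varphi(g)) = \int \frac{1}{K} \sum_j g(\xi_j(t)) \, d\sigma(t)$
differs from $\lambda(g)$ by at most $\sup_{|s - s'| \leq r} |g(s) - g(s')|$.
Hence $\varphi$ is of type $U$ once $r$ is small enough.
\end{proof}

Put $\cC_m = \cZ_{m!, m!+1}$ if $\sC = \sK$, and $\cC_m = \cD_{n_m, n_m}$ with $n_m = \gcd(m!, \nu)$
if $\sC = \sK(\nu)$.
In both cases $\langle \cC_m, \lambda \rangle$ belongs to $\sC$.

\begin{cor}\label{cor:exist}
Let $\langle \cA, \tau \rangle \in \sC$ and let $U$ be a neighborhood of $\tau$.
For all large $m$ there is a morphism
$\langle \cA, \tau \rangle \to \langle \cC_m, \lambda \rangle$ of type $U$.
In particular, $\sC$ has JEP.
\end{cor}

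\begin{proof}
Apply Proposition~\ref{prop:exist}.
For $\sK$, its hypotheses hold by Lemma~\ref{lem:rep}~(iii).
For $\sK(\nu)$, note that $n_m \to \infty$ and that each divisor of $\nu$ eventually divides $n_m$.
\end{proof}

We turn to NAP.
Two lemmas are needed, one about eigenvalues and one about the unitary group $\bU_n$ of $\bM_n$.

\begin{lem}\label{lem:close}
For every faithful trace $\tau$ on $\cD_{p,q}$ and $\delta > 0$, there is an open neighborhood $U$ of $\tau$
such that, for all dimensions $n$ and $x, y \in \Delta_n$,
if $\tr \circ \pi_x$ and $\tr \circ \pi_y$ lie in $U$, then $|x_j - y_j| < \delta$ for all $j$.
\end{lem}

\begin{proof}
Take an integer $N \geq 3/\delta$.
For $0 \leq i < N$, let $g_i \in C[0,1]$ be $1$ on $[0, i/N]$, $0$ on $[(i+1)/N, 1]$ and linear in between.
By faithfulness there are numbers $c_i$ with $\tau(g_i) < c_i < \tau(g_{i+1})$ for $0 \leq i \leq N-2$.
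Let $U$ be the set of traces that satisfy the same inequalities.
If $y_j \geq x_j + \delta$, then $x_j \leq i/N$ and $(i+2)/N \leq y_j$ for some such $i$.
As $x$ and $y$ are ordered,
\[
	\tr \pi_x(g_i) \geq (ap + j\ell)/n \geq \tr \pi_y(g_{i+1}),
\]
so $\tr \circ \pi_x$ and $\tr \circ \pi_y$ cannot both lie in $U$.
The case $x_j \geq y_j + \delta$ is symmetric.
\end{proof}

\begin{lem}\label{lem:select}
Let $E \subseteq [0,1] \times \bU_n$ be a compact set whose sections
$E_t = \{ v \mid (t, v) \in E \}$ are all nonempty and connected, and let $W$ be an open set containing $E$.
Then any $u_0 \in E_0$ and $u_1 \in E_1$ are joined by a continuous path $u \colon [0,1] \to \bU_n$
whose graph lies in $W$.
\end{lem}

\begin{proof}
Fix $c \in [0,1]$.
As $E_c$ is compact, there are open sets $J_c \ni c$ and $V_c \supseteq E_c$ with $J_c \times V_c \subseteq W$.
Since $E_c$ is connected and $\bU_n$ is a manifold, we may pass to a component and
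take $V_c$ to be path-connected.
The set $\{ t \mid E_t \not\subseteq V_c \}$ is compact and misses $c$,
so after shrinking $J_c$ we have $E_t \subseteq V_c$ for all $t \in J_c$.

Choose $0 = t_0 < \dots < t_r = 1$ so that each $[t_{i-1}, t_i]$ lies in some $J_{c_i}$.
Pick $u(t_i) \in E_{t_i}$, with $u(0) = u_0$ and $u(1) = u_1$.
Both $u(t_{i-1})$ and $u(t_i)$ belong to $V_{c_i}$,
so we can define $u$ on $[t_{i-1}, t_i]$ by joining them inside $V_{c_i}$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\tau$ be a faithful trace on $\cD_{p,q}$, let $G \subseteq \cD_{p,q}$ be finite and let $\varepsilon > 0$.
There is an open neighborhood $U$ of $\tau$ such that, for all $P, Q$ and all $*$-homomorphisms
$\varphi, \psi \colon \cD_{p,q} \to \cD_{P,Q}$ of type $U$,
some unitary $u \in \cD_{P,Q}$ satisfies $\Ad(u) \circ \varphi \sim_{G, \varepsilon} \psi$.
\end{prop}

\begin{proof}
Take $\delta > 0$ such that $\|g(s) - g(s')\| < \varepsilon$ whenever $g \in G$ and $|s - s'| < \delta$,
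and let $U$ be given by Lemma~\ref{lem:close}.
Write $L = \lcm(P, Q)$, $\varphi_t = \ev_t \circ \varphi$ and $\psi_t = \ev_t \circ \psi$.
The tuples $(t, v, w, x, y) \in [0,1] \times \bU_L^2 \times \Delta_L^2$ with
\begin{equation}\label{eq:match}
	\varphi_t = \Ad(v) \circ \pi_x, \qquad \psi_t = \Ad(w) \circ \pi_y
\end{equation}
form a compact set.
Let $E$ be its image under $(t, v, w, x, y) \mapsto (t, wv^*)$.

For fixed $t$, Lemma~\ref{lem:rep}~(i) shows that \eqref{eq:match} has a solution and determines $x$ and $y$.
Each of $v$ and $w$ then ranges over a coset of the unitary group of a commutant in $\bM_L$.
Such groups are connected, so $E_t$ is nonempty and connected.
Since $\tr \circ \pi_x = \tr \circ \varphi_t$ and $\tr \circ \pi_y = \tr \circ \psi_t$ lie in $U$,
we have $\pi_x \sim_{G, \varepsilon} \pi_y$.
Hence $E$ is contained in the open set
\[
	W = \{ (t, u) \in [0,1] \times \bU_L \mid \Ad(u) \circ \varphi_t \sim_{G, \varepsilon} \psi_t \}.
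\]

At $t = 0$ both representations take values in $\bM_P \otimes 1$, so that
$\varphi_0 = (\Ad(v) \circ \pi_x) \otimes 1$ and $\psi_0 = (\Ad(w) \circ \pi_y) \otimes 1$
for some $v, w \in \bU_P$ and $x, y \in \Delta_P$.
With $z$ as in Lemma~\ref{lem:rep}~(ii), the tuple $(0, (v \otimes 1)z, (w \otimes 1)z, x', y')$
solves \eqref{eq:match}.
Thus $E_0$ contains $u_0 = wv^* \otimes 1 \in \bM_P \otimes 1$.
In the same way $E_1$ contains some $u_1 \in 1 \otimes \bM_Q$.
The path $u$ given by Lemma~\ref{lem:select} is therefore a unitary of $\cD_{P,Q}$,
and it is as required because its graph lies in $W$.
\end{proof}

\begin{thm}\label{thm:class}
The classes $\sK$ and $\sK(\nu)$ are Fra\"{i}ss\'{e} classes.
\end{thm}

\begin{proof}
JEP and CCP were noted in Corollary~\ref{cor:exist} and Remark~\ref{rem:ccp}.
For NAP, let $\varphi_i \colon \langle \cA, \tau \rangle \to \langle \cB_i, \tau_i \rangle$,
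$G$ and $\varepsilon$ be given, and take $U$ from Proposition~\ref{prop:unique}.
For large $m$, Corollary~\ref{cor:exist} provides morphisms
$\psi_i \colon \langle \cB_i, \tau_i \rangle \to \langle \cC_m, \lambda \rangle$ of type $U_{\varphi_i}$.
Both $\psi_i \circ \varphi_i$ are of type $U$, so
$\Ad(u) \circ \psi_1 \circ \varphi_1 \sim_{G, \varepsilon} \psi_2 \circ \varphi_2$
for some unitary $u \in \cC_m$.
The morphisms $\Ad(u) \circ \psi_1$ and $\psi_2$ witness NAP.

For WPP, embed each element of $\sC_n$ into some $\langle \cC_m, \lambda \rangle$.
Between elements with the same $m$, the pseudometric $d^{\sC}$ is at most the distance of
the image tuples in the separable space $(\cC_m)^n$.
So $\sC_n$ is a countable union of separable subspaces.
\end{proof}


\section{The Jiang-Su Algebra and the UHF Algebras}
\label{sec:limit}

Three published results are used in this section.
The first two serve only to name the limits, and the third only to approximate
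a map into a limit by maps into its building blocks.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{fact:js}
Up to isomorphism, $\cZ$ is the only infinite dimensional simple inductive limit of
prime dimension drop algebras that has a unique trace \cite[Theorem 6.2]{JS99}.
\item\label{fact:glimm}
A separable infinite dimensional C*-algebra is UHF if each of its finite subsets lies arbitrarily close to
a full matrix subalgebra.
It is the UHF algebra $\bM_\nu$ if, moreover, it contains $\bM_n$ exactly when $n \mid \nu$
\cite[Theorems 1.12 and 1.13]{Gli60}.
\item\label{fact:sp}
One-dimensional noncommutative CW complexes, and so the algebras $\cD_{p,q}$, are semiprojective
\cite[Theorem 6.2.2]{ELP98}.
We use this in the following form.
If $\cN_j \subseteq \cN$ are subalgebras with $\dist(y, \cN_j) \to 0$ for all $y \in \cN$,
then every $*$-homomorphism $\cD_{p,q} \to \cN$ is a pointwise limit of $*$-homomorphisms
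$\cD_{p,q} \to \cN_j$, defined for large $j$.
(Lift the induced map into $\prod \cN_j / \bigoplus \cN_j$.)
\end{enumerate}

By Corollary~\ref{cor:exist} we can choose recursively a subsequence $\cB_1, \cB_2, \dots$ of $(\cC_m)$ and
morphisms $\langle \cB_j, \lambda \rangle \to \langle \cB_{j+1}, \lambda \rangle$, regarded as inclusions,
such that for each $i \leq j$ every trace on $\cB_{j+1}$ restricts to within $1/j$ of $\lambda$
in a fixed metric on $T(\cB_i)$.
Consequently,
\begin{equation}\label{eq:shrink}
	\parbox{0.82\textwidth}{for each $i$ and each neighborhood $V$ of $\lambda$ in $T(\cB_i)$,
	the inclusion $\cB_i \to \cB_j$ is of type $V$ for all large $j$.}
\end{equation}
Let $\langle \cM, \theta \rangle$ be the inductive limit.
The next two propositions take the place of the general theorem discussed in Section~\ref{sec:fraisse}.

\begin{prop}\label{prop:limit}
The structure $\langle \cM, \theta \rangle$ is a Fra\"{i}ss\'{e} limit of $\sC$,
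and the automorphisms in Definition~\ref{dfn:limit}~\textup{(iii)} can be taken to be inner.
\end{prop}

\begin{proof}
It is a separable $\sC$-structure by construction, and it is universal by Corollary~\ref{cor:exist}.
Given morphisms $\varphi, \psi \colon \langle \cA, \tau \rangle \to \langle \cM, \theta \rangle$,
$G$ and $\varepsilon$, take $U$ from Proposition~\ref{prop:unique}.
By \ref{fact:sp} there are $*$-homomorphisms $\varphi', \psi'$ from $\cA$ into some $\cB_i$ with
$\varphi' \sim_{G, \varepsilon} \varphi$, $\psi' \sim_{G, \varepsilon} \psi$ and
$\lambda \in U_{\varphi'} \cap U_{\psi'}$.
By \eqref{eq:shrink}, both are of type $U$ as maps into some $\cB_j$.
Hence $\Ad(u) \circ \varphi \sim_{G, 3\varepsilon} \psi$ for some unitary $u \in \cB_j$.
\end{proof}

\begin{prop}\label{prop:onelimit}
Every Fra\"{i}ss\'{e} limit $\langle \cN, \sigma \rangle$ of $\sC$ is isomorphic to
$\langle \cM, \theta \rangle$.
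\end{prop}

\begin{proof}
Let $\iota \colon \cB_i \to \cN$ be a morphism, let $G \subseteq \cB_i$ and $F \subseteq \cN$ be finite,
and let $\varepsilon > 0$.
We claim that for some $j > i$ there is a morphism $\iota' \colon \cB_j \to \cN$ with
$\iota' \sim_{G, 3\varepsilon} \iota$ whose image comes within $2\varepsilon$ of each point of $F$.

Take $U \ni \lambda$ from Proposition~\ref{prop:unique} for $G$ and $\varepsilon$.
Since $\cN$ is a separable $\sC$-structure, \ref{fact:sp} gives a subalgebra $\cA \subseteq \cN$
with $\langle \cA, \sigma|_{\cA} \rangle$ isomorphic to a member of $\sC$,
a finite set $F' \subseteq \cA$ within $\varepsilon$ of each point of $F$,
and a $*$-homomorphism $\varphi \colon \cB_i \to \cA$ with
$\varphi \sim_{G, \varepsilon} \iota$ and $\sigma \circ \varphi \in U$.
For large $j$, the inclusion $\cB_i \to \cB_j$ is of type $U$ and
there is a morphism $\psi \colon \cA \to \cB_j$ of type $U_\varphi$.
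After conjugating $\psi$ by a unitary, we have $\psi \circ \varphi \sim_{G, \varepsilon} \mathrm{id}$.
By the universality and homogeneity of $\cN$, there is a morphism $\iota' \colon \cB_j \to \cN$ such that
$\iota' \circ \psi$ moves each point of $F' \cup \varphi[G]$ by less than $\varepsilon$.
This proves the claim.

Fix a dense sequence $(y_r)$ in $\cN$.
Starting from any morphism $\cB_1 \to \cN$ and applying the claim repeatedly,
we get morphisms $\iota_r \colon \cB_{i_r} \to \cN$ and increasing finite sets $G_r \subseteq \cB_{i_r}$,
whose union meets every $\cB_i$ in a dense set, such that
$\iota_{r+1} \sim_{G_r, 2^{-r}} \iota_r$ and $\iota_{r+1}[G_{r+1}]$ comes within $2^{-r}$ of
each of $y_1, \dots, y_r$.
The $\iota_r$ converge pointwise on $\bigcup_i \cB_i$, and the limit extends to a morphism $\cM \to \cN$
with dense image, that is, to an isomorphism.
\end{proof}

It remains to recognize $\cM$, which is clearly infinite dimensional.

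\begin{thm}\label{thm:z}
The Fra\"{i}ss\'{e} limit of $\sK$ is the Jiang-Su algebra with its unique trace.
\end{thm}

\begin{proof}
By \eqref{eq:shrink}, every trace on $\cM$ restricts to $\lambda$ on each $\cB_i$, so it equals $\theta$.
A nonzero closed ideal of $\cM$ contains a nonzero positive element $f$ of some $\cB_i$.
As $\lambda(f) > 0$, \eqref{eq:shrink} gives $j$ such that every trace on $\cB_j$ is strictly positive at $f$.
Then no irreducible representation of $\cB_j$ vanishes at $f$, so the ideal contains $1$.
Thus $\cM$ is simple and has a unique trace, and $\cM \cong \cZ$ by \ref{fact:js}.
\end{proof}

\begin{thm}\label{thm:uhf}
The Fra\"{i}ss\'{e} limit of $\sK(\nu)$ is the UHF algebra $\bM_\nu$ with its unique trace.
\end{thm}

\begin{proof}
Let $G \subseteq \cB_i$ be finite and $\varepsilon > 0$, and take $U \ni \lambda$ from
Proposition~\ref{prop:unique}.
For large $j$ the inclusion $\iota \colon \cB_i \to \cB_j$ is of type $U$,
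and hence so is the map sending $f$ to the constant function $\iota(f)(0)$.
So $G$ lies within $\varepsilon$ of a unitary conjugate of the full matrix algebra of
constant functions in $\cB_j$.
By universality, $\cM$ contains $\bM_n$ whenever $n \mid \nu$.
Conversely, if $\cM$ contains $\bM_n$, then $\cD_{n,n}$ maps into $\cM$,
and so into some $\cB_j = \cD_{n_m, n_m}$ by \ref{fact:sp}; this forces $n \mid n_m \mid \nu$.
Now \ref{fact:glimm} gives $\cM \cong \bM_\nu$.
\end{proof}


\begin{thebibliography}{Mas16b}
\bibitem[Yaa15]{Yaa15}
	I.~Ben Yaacov,
	\emph{Fra\"{i}ss\'{e} limits of metric structures.}
	J.~Symb.~Log. \textbf{80} (2015), 100--115.
\bibitem[DT07]{DT07}
	M.~Dadarlat and A.~S.~Toms,
	\emph{A universal property for the Jiang-Su algebra.}
	arXiv: \texttt{0707.4050}.
\bibitem[Eag+16]{Eag16}
	C.~J.~Eagle, I.~Farah, B.~Hart, B.~Kadets, V.~Kalashnyk and M.~Lupini,
	\emph{Fra\"{i}ss\'{e} limits of C*-algebras.}
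	J.~Symb.~Log. \textbf{81} (2016), 755--773.
\bibitem[ELP98]{ELP98}
	S.~Eilers, T.~A.~Loring and G.~K.~Pedersen,
	\emph{Stability of anticommutation relations: an application of noncommutative CW complexes.}
	J.~Reine Angew.~Math. \textbf{499} (1998), 101--143.
\bibitem[FV25]{FV25}
	I.~Farah and A.~Vaccaro,
	\emph{Continuous selection of unitaries in $\mathrm{II}_1$ factors.}
	arXiv: \texttt{2501.01272}.
\bibitem[Fra54]{Fra54}
	R.~Fra\"{i}ss\'{e},
	\emph{Sur l'extension aux relations de quelques propri\'{e}t\'{e}s des ordres.}
	Ann.~Sci.~\'{E}cole Norm.~Sup. (3) \textbf{71} (1954), 363--388.
\bibitem[Gha19]{Gha19}
	S.~Ghasemi,
	\emph{Strongly self-absorbing C*-algebras and Fra\"{i}ss\'{e} limits.}
	arXiv: \texttt{1910.13590}.
\bibitem[Gli60]{Gli60}
	J.~G.~Glimm,
	\emph{On a certain class of operator algebras.}
	Trans.~Amer.~Math.~Soc. \textbf{95} (1960), 318--340.
\bibitem[GGK91]{GGK91}
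	L.~G\'{o}rniewicz, A.~Granas and W.~Kryszewski,
	\emph{On the homotopy method in the fixed point index theory of multi-valued mappings of
	compact absolute neighborhood retracts.}
	J.~Math.~Anal.~Appl. \textbf{161} (1991), 457--473.
\bibitem[JSV18]{JSV21}
	B.~Jacelon, K.~R.~Strung and A.~Vignati,
	\emph{Optimal transport and unitary orbits in C*-algebras.}
	arXiv: \texttt{1808.03181}.
\bibitem[JV21]{JV22}
	B.~Jacelon and A.~Vignati,
	\emph{Stably projectionless Fra\"{i}ss\'{e} limits.}
	arXiv: \texttt{2108.11835}.
\bibitem[JS99]{JS99}
	X.~Jiang and H.~Su,
	\emph{On a simple unital projectionless C*-algebra.}
	Amer.~J.~Math. \textbf{121} (1999), 359--413.
\bibitem[Mas16a]{Mas16a}
	S.~Masumoto,
	\emph{On a generalized Fra\"{i}ss\'{e} limit construction.}
	arXiv: \texttt{1611.06383}.
\bibitem[Mas16b]{Mas16b}
	S.~Masumoto,
	\emph{A Fra\"{i}ss\'{e} theoretic approach to the Jiang--Su algebra.}
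	arXiv: \texttt{1612.00646}.
\bibitem[Mas17]{Mas17}
	S.~Masumoto,
	\emph{The Jiang-Su algebra as a Fra\"{i}ss\'{e} limit.}
	J.~Symb.~Log. \textbf{82} (2017), 1541--1559. arXiv: \texttt{1602.00124}.
\bibitem[Vig22]{Vig22}
	A.~Vignati,
	\emph{Fra\"{i}ss\'{e} theory in operator algebras.}
	arXiv: \texttt{2209.03442}.
\end{thebibliography}

\end{document}
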